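\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref,enumitem}

\title{The Blaschke problem for metric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\hm}{\mathcal H^2}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\apmd}{ap\,md}
\DeclareMathOperator{\Mod}{Mod}
\setlist[enumerate]{label=\normalfont(\arabic*)}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We classify the closed length surfaces whose injectivity radius equals their diameter, assuming only that the area is finite and that the tangent planes are Euclidean almost everywhere. Up to scaling, they are the round projective plane and the spherical suspensions of circles of length at least $2\pi$. In particular, Green's theorem holds for continuous Riemannian metrics. The proof combines a description of the branching of geodesics, valid with no assumption on area or tangents, with a rigidity theorem for antipodal metric spheres.
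\end{abstract}

\maketitle

\section{Introduction}

The Blaschke problem asks which compact spaces have injectivity radius equal to their diameter. For smooth surfaces it goes back to Blaschke's question on Wiedersehen surfaces, which was answered by Green \cite{Gre63}.

\smallskip
\noindent
\textit{A closed Riemannian surface whose injectivity radius equals its diameter is a round sphere or a round projective plane.}
\smallskip

See \cite{Bes78} for an account and \cite{LM02} for a different proof. The theorem was extended to spheres and real projective spaces of all dimensions by Berger, Kazdan, Weinstein, and Yang; see the survey \cite{McK13}. A recent preprint \cite{OAI26} treats all closed smooth manifolds. These arguments depend on the differentiability of the geodesic flow. In the singular setting, Ballmann and Brin \cite{BB99} solved the problem for geodesically complete two-dimensional spherical polyhedra, and Lytchak \cite{Lyt05} proved related rigidity theorems for CAT(1) spaces. In both works a curvature condition is part of the hypotheses. To our knowledge, the problem has remained open for singular surfaces with no curvature condition, even for continuous Riemannian metrics.

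The uniformization theory of metric surfaces \cite{Raj17,MW25,NR26} has recently been used to extend systolic inequalities \cite{IMV26} and a volume characterization of lower curvature bounds \cite{LSt26} to non-smooth surfaces. Here we solve the Blaschke problem for infinitesimally Euclidean surfaces of finite area.

\begin{thm}\label{thm:main}
Let $X$ be an infinitesimally Euclidean closed length surface with $\hm(X)<\infty$ and $\diam X=\pi$. Then $X$ is a Blaschke surface if and only if it is isometric to the projective plane of constant curvature $1/4$ or to a spindle $S_L$ with $L\geq 2\pi$.
\end{thm}

A \emph{closed length surface} is a length space homeomorphic to a compact connected $2$-manifold without boundary. Geodesics are always minimizing. We call $X$ a \emph{Blaschke surface} if any two points at distance less than $\diam X$ are joined by only one geodesic. For smooth metrics this is the usual condition; see Lemma \ref{lemma:cut}. The term \emph{infinitesimally Euclidean} means that rectifiable subsets have Euclidean tangent planes almost everywhere; see Section \ref{section:euclidean}. The \emph{spindle} $S_L$ is the spherical suspension of a circle of length $L$. Its points have coordinates $(\theta,r)\in(\R/L\Z)\times[0,\pi]$, and its metric is given by
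\begin{equation}\label{eq:spindle}
\cos d\big((\theta,r),(\theta',r')\big)=\cos r\cos r'+\sin r\sin r'\cos\min\{|\theta-\theta'|,\pi\}.
\end{equation}
Thus $S_{2\pi}$ is the unit sphere. The spindles with $L\geq 2\pi$ are the surfaces in the list of Ballmann and Brin. The content of the theorem is that no new examples appear when the curvature is left free.

\begin{corollary}\label{cor:continuous}
A Blaschke surface whose distance comes from a continuous Riemannian metric is isometric to a round sphere or a round projective plane.
\end{corollary}

In Section \ref{section:examples} we show that the assumption on the tangents cannot be omitted. We also show that every spindle in the theorem is a limit of smooth spheres for which the ratio of injectivity radius to diameter tends to $1$. Hence the spindles already appear in the smooth theory, as an obstruction to the stability of Green's theorem.

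\subsection{Branching of geodesics}
The main difficulty in Theorem \ref{thm:main} is that geodesics may branch, a priori on a dense set, and there are no angles or Jacobi fields to control this. The next result describes the resulting structure on a sphere. It requires no assumption on the area or the tangents.

A \emph{great circle} in a metric space is an isometrically embedded circle of length $2\pi$. An \emph{antipodal sphere} is a length space $Y$ homeomorphic to $\Sph$ in which each point $x$ has an antipode $Ax$ satisfying
\begin{equation}\label{eq:antipodal}
d(x,y)+d(y,Ax)=\pi\quad\text{for all } y\in Y.
\end{equation}

\begin{thm}\label{thm:structure}
Let $X$ be a Blaschke surface of diameter $\pi$ that is homeomorphic to $\Sph$.
\begin{enumerate}
\item\label{str:poles} There exist $c,c'\in X$ such that $d(c,x)+d(x,c')=\pi$ for all $x\in X$.
\item\label{str:coordinates} There is a homeomorphism $(\theta,r)\colon X\setminus\{c,c'\}\to(\R/\Z)\times(0,\pi)$ such that $r=d(c,\cdot)$ and the level sets of $\theta$, together with $c$ and $c'$, are the geodesics from $c$ to $c'$.
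\item\label{str:lunes} There is an increasing homeomorphism $T\colon\R\to\R$ with $T(\theta+1)=T(\theta)+1$ and $\theta<T(\theta)<T(T(\theta))\leq\theta+1$ that has the following property. Each lune
$$H_\theta=\{(\varphi,r):\theta\leq\varphi\leq T(\theta)\}\cup\{c,c'\}$$
is bounded by a great circle, and two copies of $H_\theta$, glued by the antipodal map of that circle, form an antipodal sphere.
\end{enumerate}
\end{thm}

The tangents enter the proof of Theorem \ref{thm:main} in two places. One of them is the determination of the topological type, and we do not know whether they are needed there.

\begin{question}
Is every Blaschke surface homeomorphic to the sphere or to the projective plane?
\end{question}

\subsection{Antipodal spheres}
The other place is the following rigidity theorem, in which geodesics are not assumed to be unique.

\begin{thm}\label{thm:antipodal}
Every infinitesimally Euclidean antipodal sphere with finite Hausdorff $2$-measure is isometric to the unit sphere.
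\end{thm}

We prove this in Section \ref{section:antipodal}. The uniformization theorem of Ntalampekos and Romney \cite{NR26} provides a conformal factor, about which we know only that it lies in $L^2$. We bound its $L^2$ norm from above by summing Jacobians of pairs of distance functions, a device due to Ivanov \cite{Iva11}. Ivanov's argument uses the cyclic order of the gradients; we use an injectivity property instead. The averaging argument of Pu \cite{Pu52} then shows that the conformal factor is constant; see \cite[Section 2]{KS21} for a version of that argument with singular factors. The doubling in Theorem \ref{thm:structure} \ref{str:lunes} has a smooth precedent in the rigidity of the hemisphere; compare \cite{Ban83}.

\section{Preliminaries}

\subsection{Topological preliminaries}
An \emph{arc} is a homeomorphic image of $[0,1]$. A \emph{triod} is a union of three arcs that share one endpoint, the junction, and are otherwise disjoint. A \emph{Peano continuum} is a compact, connected, locally connected metric space. Peano continua are arcwise connected, and their continuous images in metric spaces are again Peano continua. We use three further classical facts.

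\begin{lemma}\label{lemma:topology}
\leavevmode
\begin{enumerate}
\item\label{top:triodfree} A Peano continuum that contains no triod is a point, an arc, or a Jordan curve \cite[Lemma 2.4]{Nta20}.
\item\label{top:moore} Every family of pairwise disjoint triods in the plane is countable \cite{Moo28}.
\item\label{top:S} Let $\Omega$ be a bounded simply connected domain in the plane, or a simply connected proper subdomain of the sphere. Suppose that for each $\varepsilon>0$ it is a finite union of connected sets of diameter less than $\varepsilon$. Then $\partial\Omega$ is a Peano continuum \cite{Moo22}.
\end{enumerate}
\end{lemma}

By the Schoenflies theorem, each arc or triod in a surface lies in a chart in which it consists of straight segments. In particular, an arc $I$ has two sides. The mod $2$ intersection number of a loop with $I$ depends only on the homotopy class of the loop in the complement of the endpoints of $I$. On the sphere, any two loops have intersection number zero.

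\subsection{Infinitesimally Euclidean spaces}\label{section:euclidean}
Let $K\subset\R^2$ be compact and let $\phi\colon K\to X$ be a Lipschitz map into a metric space. By Kirchheim's theorem \cite[Theorem 2]{Kir94}, for a.e.\ $z\in K$ there is a unique seminorm $N_z$ on $\R^2$ with
\begin{equation}\label{eq:md}
d(\phi(v),\phi(w))=N_z(v-w)+o(|v-z|+|w-z|)\quad\text{as } v,w\to z \text{ in } K.
\end{equation}
We say that $X$ is \emph{infinitesimally Euclidean} if, for every such $\phi$, the function $N_z^2$ is a quadratic form for a.e.\ $z$. This condition is local. It passes to subsets and to finite unions of closed subsets, and it is not affected by finite sets. For length surfaces of finite area, Lytchak and Soultanis \cite{LSo26} proved that it is equivalent to property (ET) of Lytchak and Wenger \cite{LW17} and to infinitesimal Hilbertianity.

We refer to \cite{HKST15} for the Sobolev space $N^{1,2}$ and for the $2$-modulus $\Mod$. A property holds for a.e.\ curve if it fails only on a family of modulus zero. A Sobolev map $u$ from a planar domain to $X$ has an approximate metric derivative $\apmd u_z$ at a.e.\ point, and it is Lipschitz on each of countably many compact sets that cover almost all of the domain \cite[Section 4]{LW17}. Hence $(\apmd u_z)^2$ is a quadratic form a.e.\ if $X$ is infinitesimally Euclidean. Moreover, by \cite[Lemma 3.1]{LW18}, a.e.\ curve $\gamma$ and all of its subcurves satisfy
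\begin{equation}\label{eq:length}
\ell(u\circ\gamma)=\int\apmd u_{\gamma(t)}(\gamma'(t))\,dt.
\end{equation}

\subsection{Conformal parametrizations}

\begin{thm}[{\cite[Theorem 1.3]{NR26}}]\label{thm:NR}
Let $X$ be a metric space homeomorphic to a closed surface with $\hm(X)<\infty$. There exist a closed Riemannian surface $Z$ and a uniform limit of homeomorphisms $h\colon Z\to X$, with connected fibers, such that $\Mod\Gamma\leq(4/\pi)\Mod h(\Gamma)$ for each curve family $\Gamma$ in $Z$.
\end{thm}

By \cite[Theorem 2.8 and Lemma 2.16]{MN24}, such a map lies in $N^{1,2}(Z,X)$, and in isothermal coordinates it satisfies
\begin{equation}\label{eq:distortion}
\max_{|v|=1}\big(\apmd h_z(v)\big)^2\leq\frac4\pi J(\apmd h_z)\quad\text{for a.e.\ } z.
\end{equation}
Here $J(N)$ is $\pi$ divided by the area of the unit ball of the seminorm $N$.

\begin{proposition}\label{prop:param}
Let $X$ be an infinitesimally Euclidean closed length surface with $\hm(X)<\infty$. Suppose that there is $r_0>0$ such that, for each $x\in X$, the function $d(x,\cdot)$ has no local maximum in $B(x,r_0)$. Then there exist a closed surface $Z$ of constant curvature, a uniform limit of homeomorphisms $u\in N^{1,2}(Z,X)$ with connected fibers, and a non-negative Borel function $\rho\in L^2(Z)$ with the following properties.
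\begin{enumerate}
\item\label{par:length} For a.e.\ curve $\gamma$ in $Z$, and for all of its subcurves, $\ell(u\circ\gamma)=\int_\gamma\rho\,ds$.
\item\label{par:diff} For a.e.\ $z\in Z$, in normal coordinates centered at $z$, we have
$$d(u(v),u(w))=\rho(z)|v-w|+o(|v|+|w|).$$
\item\label{par:scalar} If $f\colon X\to\R$ is Lipschitz, then $f\circ u$ is differentiable almost everywhere.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $h$ from Theorem \ref{thm:NR}. By \eqref{eq:distortion}, the quadratic form $(\apmd h_z)^2$ is, for a.e.\ $z$, either zero or positive definite with uniformly bounded eccentricity. Where it is zero, replace it by the metric of $Z$. This defines a measurable conformal structure of bounded distortion. The measurable Riemann mapping theorem gives quasiconformal charts in which this structure is standard, and the transition maps are conformal or anticonformal. Equip $Z$ with these charts and with a compatible metric of constant curvature, and write $u$ for $h$ in the new structure. Quasiconformal changes of coordinates preserve $N^{1,2}$ and obey the chain rule a.e. Hence $\apmd u_z=\rho(z)|\cdot|$ a.e.\ for some $\rho\in L^2(Z)$, and \ref{par:length} follows from \eqref{eq:length}.

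Next we adapt the classical differentiability argument for monotone Sobolev functions. Work in a conformal chart and let $z$ be a Lebesgue point of $\rho$. By \ref{par:length} and Fubini's theorem, for each small $t>0$ there is a disk $D$ centered at $z$, with radius in $(t,2t)$, such that $\ell(u|_{\partial D})\leq C_zt$. We may assume that $\diam u(\overline D)<r_0$. Fix $x\in u(\partial D)$ and let $y$ maximize $d(x,\cdot)$ on $u(\overline D)$. If $y\notin u(\partial D)$, then the connected set $u^{-1}(y)$ lies in $D$. In that case $X\setminus u(Z\setminus D)$ is a neighborhood of $y$ contained in $u(D)$, so $y$ is a local maximum of $d(x,\cdot)$. This is excluded. Thus $\diam u(\overline D)\leq 2C_zt$, and
$$\limsup_{w\to z}\frac{d(u(w),u(z))}{|w-z|}<\infty\quad\text{for a.e.\ } z.$$
Stepanov's theorem now gives \ref{par:scalar}.

For \ref{par:diff}, embed $X$ isometrically in $\ell^\infty$. Let $E_j$ be the set of points $z$ such that $d(u(w),u(z))\leq j|w-z|$ whenever $|w-z|<1/j$. These sets cover almost all of the chart. The restriction $u|_{E_j}$ is Lipschitz, so it has a Lipschitz extension $\phi\colon\R^2\to\ell^\infty$. At a density point $z$ of $E_j$ we have $\|u(w)-\phi(w)\|\leq C\dist(w,E_j)=o(|w-z|)$. Therefore \eqref{eq:md} holds for $u$ at a.e.\ $z$, with $v,w$ unrestricted, and $N_z=\apmd u_z$.
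\end{proof}

We call $z\in Z$ \emph{regular} if \ref{par:diff} holds at $z$ and $\rho(z)>0$. The image of a regular point is called a \emph{Euclidean point} of $X$. A \emph{tripod} with center $x$ consists of three non-constant geodesics starting at $x$, any two of which together form a geodesic with $x$ in its interior.

\begin{lemma}\label{lemma:regular}
In the setting of Proposition \ref{prop:param} the following hold.
\begin{enumerate}
\item\label{reg:fiber} If $z$ is regular, then $u^{-1}(u(z))=\{z\}$. Consequently, $u(z_k)\to u(z)$ implies $z_k\to z$.
\item\label{reg:dense} The Euclidean points are dense in $X$.
\item\label{reg:tripod} No Euclidean point is the center of a tripod.
\end{enumerate}
\end{lemma}

\begin{proof}
A regular point is isolated in its fiber, and the fiber is connected. Together with compactness this gives \ref{reg:fiber}. If an open set $V\neq\emptyset$ contained no Euclidean point, then $\rho$ would vanish a.e.\ on $u^{-1}(V)$. Then $u$ would be locally constant there and $V$ would be countable. This proves \ref{reg:dense}.

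Suppose that $z$ is regular and $u(z)$ is the center of a tripod. Let $z_i(t)$, $i=1,2,3$, be preimages of the points of the tripod at distance $t$ from the center. By \ref{reg:fiber} they tend to $z$ as $t\to0$. In normal coordinates at $z$ we then have $\rho(z)|z_i(t)|=t+o(t)$ and $\rho(z)|z_i(t)-z_j(t)|=2t+o(t)$ for $i\neq j$. After rescaling and passing to a limit, we obtain three unit vectors in $\R^2$ at mutual distance $2$, which is impossible.
\end{proof}

\section{Proof of the classification}\label{section:main}

In this section $X$ is a Blaschke surface of diameter $\pi$. We take Theorem \ref{thm:antipodal} for granted; its proof does not depend on this section. We write $|xy|=d(x,y)$. If $|xy|<\pi$, then $[x,y]$ denotes the geodesic from $x$ to $y$. By uniqueness and the Arzel\`a--Ascoli theorem, it depends continuously on its endpoints. We set
$$C(p)=\{y\in X:|py|=\pi\}\quad\text{and}\quad B_p=X\setminus C(p).$$
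A \emph{ray} from $p$ is a geodesic $\alpha\colon[0,\pi]\to X$ with $\alpha(0)=p$. We will often use the following consequences of uniqueness.
\begin{itemize}
\item Two rays from $p$ that meet at a time $t<\pi$ agree on $[0,t]$.
\item Two distinct rays from $p$ with the same endpoint meet only at their two ends.
\item A great circle through $p$ consists of two rays from $p$ and meets $C(p)$ in exactly one point.
\end{itemize}

\subsection{Cut loci}

\begin{lemma}\label{lemma:cut}
Let $p,q\in X$.
\begin{enumerate}
\item\label{cut:disk} The set $B_p$ is homeomorphic to $\R^2$.
\item\label{cut:extend} Every geodesic starting at $p$ extends to a ray. In particular, $\dist(x,C(p))=\pi-|px|$ for all $x\in X$.
\item\label{cut:continuous} The Hausdorff distance between $C(p)$ and $C(q)$ is at most $|pq|$.
\item\label{cut:peano} The set $C(p)$ is a Peano continuum with empty interior.
\end{enumerate}
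\end{lemma}

\begin{proof}
The open set $B_p$ contracts to $p$ along geodesics, which gives \ref{cut:disk}.

The argument for \ref{cut:extend} is standard; compare \cite[Proposition II.5.12]{BH99}. If $x\in B_p\setminus\{p\}$ were not an interior point of any geodesic from $p$, the contraction would preserve $B_p\setminus\{x\}$. This is impossible, since a punctured plane is not contractible. Now let $y$ be a point farthest from $p$ subject to $|px|+|xy|=|py|$. If $|py|<\pi$, then $[p,y]$ can be prolonged by what we just showed, a contradiction. This proves \ref{cut:extend}. For $y\in C(p)$ we get $\dist(y,C(q))=\pi-|qy|\leq|pq|$, which is \ref{cut:continuous}.

Each point of $C(p)$ is the end of a ray, so $C(p)$ has empty interior. Let $\varepsilon>0$ be small. Cover the closed ball $\overline B(p,\pi-\varepsilon)$ by finitely many open balls of radius $\varepsilon$ centered in it. Enlarge each of these balls by all points $x\in B_p$ for which $[p,x]$ crosses the sphere of radius $\pi-\varepsilon$ about $p$ inside that ball. The resulting sets are connected, have diameter at most $4\varepsilon$, and have union $B_p$. Hence a lift $\Omega$ of $B_p$ to the universal cover of $X$ satisfies the hypotheses of Lemma \ref{lemma:topology} \ref{top:S}. The Peano continuum $\partial\Omega$ projects onto $C(p)$, which proves \ref{cut:peano}.
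\end{proof}

\begin{lemma}\label{lemma:circle}
Let $p\in X$.
\begin{enumerate}
\item\label{circle:exist} If $y$ is an interior point of an arc $I\subset C(p)$, then rays from $p$ arrive at $y$ from both sides of $I$. If $y$ is the junction of a triod in $C(p)$, then rays from $p$ arrive at $y$ through each of the three sectors.
\item\label{circle:great} Two rays from $p$ that arrive at an interior point of an arc $I\subset C(p)$ from opposite sides form a great circle.
\item\label{circle:tripod} If $C(p)$ contains a triod, then $p$ is the center of a tripod.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the arc or triod in \ref{circle:exist}. Let $U$ be a small disk about $y$ in a chart that straightens $K$, and let $V$ be a component of $U\setminus K$. Choose $x_k\in V\setminus C(p)$ with $x_k\to y$, and choose $\eta\in(0,\pi)$ with $\overline B(y,2\eta)\subset U$. For large $k$, the final segment of length $\eta$ of $[p,x_k]$ lies in $U\setminus K$, and hence in $V$. A subsequence of these geodesics converges to a ray $\alpha$ ending at $y$. The set $\alpha([\pi-\eta,\pi))$ lies in $\overline V\cap(U\setminus K)=V$. This proves \ref{circle:exist}.

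For \ref{circle:great}, let $\alpha,\beta$ be the rays, let $y$ be their endpoint, and let $F$ consist of the two endpoints of $I$. The Jordan curve $\Gamma=\alpha\cup\beta$ crosses $I$ exactly once, so it is not contractible in $X\setminus F$. Consider points $a\in\alpha$ and $b\in\beta$ with $|ay|+|yb|<\pi$. If $[a,b]$ meets $C(p)$, then
\begin{equation}\label{eq:chord}
|ab|\geq\dist(a,C(p))+\dist(b,C(p))=|ay|+|yb|,
\end{equation}
so $[a,b]$ is the arc of $\Gamma$ from $a$ to $b$ through $y$. Thus $[a,b]$ misses $F$ in all cases. Sliding $a$ and $b$ to $y$, we see that $[a,b]$ is homotopic in $X\setminus F$ to the arc through $y$. If $[a,b]$ missed $C(p)$, it would also be homotopic in $B_p\subset X\setminus F$ to the arc through $p$, and $\Gamma$ would be contractible in $X\setminus F$. Therefore \eqref{eq:chord} always holds. By continuity it also holds when $|ay|+|yb|=\pi$. So any two points that bisect $\Gamma$ are at distance $\pi$, and $\Gamma$ is a great circle.

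Any two sectors of a triod lie on opposite sides of an arc formed by two of its legs. Hence the three rays given by \ref{circle:exist} form great circles in pairs. Their restrictions to $[0,\pi/2]$ form a tripod.
\end{proof}

\subsection{Topological type}

\begin{proposition}\label{prop:type}
Suppose that $X$ is infinitesimally Euclidean and $\hm(X)<\infty$. Then $X$ is homeomorphic to $\Sph$ or isometric to the projective plane of curvature $1/4$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:cut} \ref{cut:extend}, Proposition \ref{prop:param} applies to $X$. Let $p$ be a Euclidean point. By Lemmas \ref{lemma:regular} \ref{reg:tripod} and \ref{lemma:circle} \ref{circle:tripod}, the Peano continuum $C(p)$ contains no triod. So it is a point, an arc, or a Jordan curve. Since $B_p$ is a plane, the Euler characteristics satisfy $\chi(X)=1+\chi(C(p))$. Thus $X$ is a sphere in the first two cases and a projective plane in the third.

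Suppose that $X$ is a projective plane, so that $C(p)$ is a Jordan curve for every Euclidean point $p$. Let $Y$ be the universal cover with the lifted length metric. Let $A$ be the non-trivial deck transformation and let $\tilde p$ be a lift of $p$. Every non-contractible loop at $p$ leaves $B_p$, so $d(\tilde p,A\tilde p)\geq2\pi$. By Lemma \ref{lemma:circle} \ref{circle:exist}, each $y\in C(p)$ is the endpoint of two rays whose union crosses $C(p)$ exactly once and is therefore not contractible. Hence each lift of $y$ is joined to both $\tilde p$ and $A\tilde p$ by paths of length $\pi$.

Every $x\in Y$ lies on a lift of a ray from $p$. It follows that $x$ lies on a path of length $2\pi$ from $\tilde p$ to $A\tilde p$, and so
$$d(\tilde p,x)+d(x,A\tilde p)=2\pi.$$
Since Euclidean points are dense, this identity holds for all $\tilde p,x\in Y$. Theorem \ref{thm:antipodal}, applied after rescaling, shows that $Y$ is a round sphere of radius $2$ and that $A$ is its antipodal map.
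\end{proof}

\subsection{Existence of poles}
In this subsection and the next, $X$ is homeomorphic to $\Sph$, and nothing is assumed about its area or tangents.

Let $I\subset C(p)$ be an arc, which we identify with $[0,1]$. A great circle through $p$ is \emph{transverse} to $I$ if it separates the endpoints of $I$. Equivalently, its two rays from $p$ arrive at an interior point of $I$ from opposite sides. By Lemma \ref{lemma:circle}, a transverse great circle passes through each $y\in(0,1)$. Choose one such circle $\Gamma_y$ for each $y$, in an arbitrary way. Let $U_y^-$ and $U_y^+$ be the components of $X\setminus\Gamma_y$ that contain $[0,y)$ and $(y,1]$, respectively.

\begin{lemma}\label{lemma:meridian}
For $0<y<z<1$ we have
\begin{equation}\label{eq:nested}
\Gamma_y\setminus\Gamma_z\subset U_z^-,\qquad\Gamma_z\setminus\Gamma_y\subset U_y^+,\qquad U_y^-\subset U_z^-,\qquad U_z^+\subset U_y^+.
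\end{equation}
Moreover, there is a geodesic $m$ of length $\pi$, with $p$ in its interior, such that $\Gamma_y\cap\Gamma_z=m$ whenever $y\neq z$.
\end{lemma}

\begin{proof}
Write $\Gamma_y=\alpha_y\cup\beta_y$, where the ray $\alpha_y$ arrives from the upper side of $I$ and $\beta_y$ from the lower side. For $y\neq z$, the rays $\alpha_y$ and $\beta_y$ meet $\Gamma_z$ exactly in initial segments. Denote their lengths by $s(y,z)$ and $s'(y,z)$; both are less than $\pi$. After these times the rays stay in the component of $X\setminus\Gamma_z$ that contains $y$. This gives the first two inclusions in \eqref{eq:nested}, and the other two follow by connectedness.

The set $\Gamma_y\cap\Gamma_z$ is an arc or a point, of length $s(y,z)+s'(y,z)$. If this length exceeded $\pi$, the complementary arcs of the two circles would be distinct geodesics of length less than $\pi$ with the same endpoints. Hence
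\begin{equation}\label{eq:upper}
s(y,z)+s'(y,z)\leq\pi.
\end{equation}

We claim that for $0<y_1<y_2<y_3<y_4<1$ we have
\begin{equation}\label{eq:lower}
s(y_1,y_2)+s'(y_4,y_3)\geq\pi.
\end{equation}
We abbreviate the index $y_i$ to $i$. Suppose that \eqref{eq:lower} fails and choose $t$ with $s(y_1,y_2)<t<\pi-s'(y_4,y_3)$. Set $a=\alpha_1(t)$ and $b_r=\beta_4(r)$. Then $\alpha_1([t,\pi])\subset U_2^-$ and $\beta_4([\pi-t,\pi])\subset U_3^+$. By \eqref{eq:nested}, the first of these arcs misses $\Gamma_4$ and the second misses $\Gamma_1$. Fix $r\in(\pi-t,\pi)$ and let $\sigma$ be a geodesic from $a$ to $b_r$. We show that $\sigma$ meets $C(p)$.

Assume that it does not. Consider the loop $K=\beta_1\cup[y_1,y_4]\cup\alpha_4$, where $[y_1,y_4]$ is the subarc of $I$. We form a second loop as follows. Start on $\alpha_1$ very near $y_1$, follow $\alpha_1$ back to $a$, follow $\sigma$, and follow $\beta_4$ from $b_r$ to a point very near $y_4$. Then return closely along the lower side of $I$ to the middle of $[y_1,y_4]$, cross $I$, and continue closely along its upper side to the starting point. The parts of this loop on $\alpha_1$ and $\beta_4$ miss $K$, and the return path crosses $K$ exactly once. Since $X$ is a sphere, $\sigma$ must meet $K$, and so it meets $\beta_1$ or $\alpha_4$.

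Suppose that $\sigma$ meets $\beta_1$ at a point $w$. Then $w\neq b_r$, so the part of $\sigma$ between $a$ and $w$ has length less than $\pi$. It is therefore an arc of $\Gamma_1$. As it misses $y_1$, it contains $p$. If instead $\sigma$ meets $\alpha_4$, the same argument with $b_r$ and $\Gamma_4$ shows that $\sigma$ contains $p$. In both cases $\sigma$ has length $t+r>\pi$, which is impossible.

Thus $\sigma$ meets $C(p)$. Letting $r\downarrow\pi-t$ and setting $b=b_{\pi-t}$, we find $y\in C(p)$ with $|ay|+|yb|\leq\pi$. Since $|ay|\geq\pi-t$ and $|yb|\geq t$, both of these inequalities are equalities. So there are rays from $p$ to $y$ through $a$ and through $b$. The first one passes through $a\in U_2^-$, so it cannot return to $\Gamma_2$ before time $\pi$. Hence $y\in U_2^-\cup\{y_2\}\subset U_3^-$. In the same way the second ray gives $y\in U_3^+\cup\{y_3\}$. This contradiction proves \eqref{eq:lower}.

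Exchanging the two sides of $I$ gives $s'(y_1,y_2)+s(y_4,y_3)\geq\pi$. We add this to \eqref{eq:lower} and compare with \eqref{eq:upper} for the pairs $(y_1,y_2)$ and $(y_4,y_3)$. All four inequalities must be equalities, and in particular $s(y_1,y_2)=s(y_4,y_3)$. Since the points $y_i$ were arbitrary, $s$ is a constant $s_0$ and $s'=\pi-s_0$. Both numbers are less than $\pi$, so $0<s_0<\pi$. Therefore
$$\Gamma_y\cap\Gamma_z=\alpha_y([0,s_0])\cup\beta_y([0,\pi-s_0]).$$
The right-hand side does not depend on $z$, and by symmetry it does not depend on $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure} \ref{str:poles}]
By Lemma \ref{lemma:cut} \ref{cut:extend}, it suffices to find $c$ such that $C(c)$ is a single point. Fix $p\in X$. If $C(p)$ is not a point, then it contains an arc $I$. Let $\Gamma_y$ and $m$ be as in Lemma \ref{lemma:meridian}, and let $c,c'$ be the endpoints of $m$. We claim that for every interior point $q$ of $m$,
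\begin{equation}\label{eq:level}
|wc'|=|qc|\quad\text{for all } w\in C(q).
\end{equation}

Each $\Gamma_y$ contains $q$ and meets $C(q)$ in a single point $q_y$. Note that $C(q)$ is disjoint from $m$. Hence a given $w\in C(q)$ lies on at most one of the circles, and we can choose $y_1<\dots<y_5$ such that $w$ lies on none of the $\Gamma_{y_i}$. We use \eqref{eq:nested}. If $w\in U_{y_3}^-$, then both $\Gamma_{y_3}$ and $\Gamma_{y_4}$ separate $w$ from $q_{y_5}$. Otherwise, both $\Gamma_{y_2}$ and $\Gamma_{y_3}$ separate $w$ from $q_{y_1}$.

Since $C(q)$ is arcwise connected, there is an arc $I'\subset C(q)$ with endpoint $w$ to which two of our circles are transverse. They meet $I'$ at different points, and their intersection is $m$. Apply Lemma \ref{lemma:meridian} to $q$ and $I'$, with a choice of circles that includes these two. We conclude that each interior point $w'$ of $I'$ lies on a great circle containing $m$. On that circle $w'$ is opposite to $q$ and $c'$ is opposite to $c$, so $|w'c'|=|qc|$. Letting $w'\to w$ gives \eqref{eq:level}.

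Finally, let $q\to c$ along $m$. By \eqref{eq:level} and Lemma \ref{lemma:cut} \ref{cut:continuous}, we obtain $C(c)=\{c'\}$.
\end{proof}

\subsection{Lunes}
Fix $c,c'$ as in Theorem \ref{thm:structure} \ref{str:poles}. We call these points the \emph{poles}, and we call the geodesics joining them \emph{meridians}.

\begin{proof}[Proof of Theorem \ref{thm:structure} \ref{str:coordinates}]
Each $x\notin\{c,c'\}$ lies on exactly one meridian, namely $[c,x]\cup[x,c']$, and this meridian depends continuously on $x$. Let $E=\{x:|cx|=\pi/2\}$. Sending $x$ to the midpoint of its meridian and to the number $|cx|$ gives a homeomorphism from $X\setminus\{c,c'\}$ onto $E\times(0,\pi)$. It follows that $E$ is a Peano continuum and is not simply connected. A triod in $E$ would give uncountably many disjoint triods in $X\setminus\{c,c'\}$. By Lemma \ref{lemma:topology} \ref{top:triodfree} and \ref{top:moore}, $E$ is a Jordan curve. We identify it with $\R/\Z$.
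\end{proof}

From now on we represent longitudes by real numbers. Let $p=(\theta,r)$ with $0<r<\pi$, and let $y\in C(p)$. The two broken paths from $p$ to $y$ through $c$ and through $c'$ have total length $2\pi$, so both are rays. In particular $|cy|=\pi-r$, and $y$ is not on the meridian of $p$. Since $C(p)$ is a continuum, it has the form
\begin{equation}\label{eq:cutarc}
C(p)=\{(\varphi,\pi-r):\theta^+(p)\leq\varphi\leq\theta^-(p)+1\},
\end{equation}
where $\theta<\theta^+(p)\leq\theta^-(p)+1<\theta+1$. Set $p^\pm=(\theta^\pm(p),\pi-r)$. Let $\Lambda^+(p)$ be the closed lune formed by the meridians with longitudes in $[\theta,\theta^+(p)]$. Define $\Lambda^-(p)$ in the same way using $[\theta^-(p),\theta]$.

\begin{lemma}\label{lemma:lune}
Let $p=(\theta,r)$ with $0<r<\pi$.
\begin{enumerate}
\item\label{lune:focus} Every ray from $p$ through an interior point of $\Lambda^+(p)$ ends at $p^+$ and meets $\partial\Lambda^+(p)$ only at its ends. In particular, $|px|+|xp^+|=\pi$ for all $x\in\Lambda^+(p)$.
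\item\label{lune:inverse} We have $\theta^-(p^+)=\theta$.
\item\label{lune:monotone} If $x=(\varphi,r')$ with $\theta<\varphi<\theta^+(p)$ and $0<r'<\pi$, then $\theta^+(x)\geq\theta^+(p)$ and $|p^+x^+|=|px|$.
\item\label{lune:independent} The number $\theta^+(p)$ does not depend on $r$.
\end{enumerate}
The corresponding statements hold with the signs exchanged.
\end{lemma}

\begin{proof}
The boundary of $\Lambda^+(p)$ consists of two rays from $p$ to $p^+$. A ray from $p$ that has entered the interior of the lune cannot return to them before time $\pi$. So it ends in $\Lambda^+(p)\cap C(p)=\{p^+\}$, and \ref{lune:focus} follows.

By \ref{lune:focus}, the interior of $\Lambda^+(p)$ contains no point of $C(p^+)$, whereas $p\in C(p^+)$. This is \ref{lune:inverse}.

For \ref{lune:monotone}, suppose that $\theta^+(x)<\theta^+(p)$. Then $x$ and $x^+$ are interior points of $\Lambda^+(p)$, and \ref{lune:focus} gives
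$$\big(|xp|+|px^+|\big)+\big(|xp^+|+|p^+x^+|\big)=2\pi.$$
Each bracket is at least $|xx^+|=\pi$, so $|xp|+|px^+|=\pi$. By \ref{lune:focus}, the geodesic $[p,x^+]$ stays in $\Lambda^+(p)$ and avoids the poles. Hence it crosses the meridian of $x$ at a point $w$ that is not a pole. Then
$$|xw|\geq\pi-|wx^+|=|xp|+|pw|,$$
so $p$ lies on $[x,w]$. This is false, because $[x,w]$ is contained in the meridian of $x$. Thus $\theta^+(x)\geq\theta^+(p)$. It follows that $p^+\in\Lambda^+(x)$, and two applications of \ref{lune:focus} give $|p^+x^+|=\pi-|xp^+|=|px|$.

For \ref{lune:independent}, let $q=(\theta,r')$ be another point of the same meridian, and let $x=(\varphi,r')$ with $\varphi\downarrow\theta$. By \ref{lune:monotone} we have $x^+\to q^+$ and $\theta^+(q)\leq\theta^+(x)<\varphi+1$. Hence $\theta^+(x)\to\theta^+(q)$. Also $\theta^+(x)\geq\theta^+(p)$ by \ref{lune:monotone}, so $\theta^+(q)\geq\theta^+(p)$. The reverse inequality follows by symmetry.
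\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure} \ref{str:lunes}]
Define $T(\theta)=\theta^+(p)$ for $p=(\theta,r)$. By Lemma \ref{lemma:lune}, $T$ is well defined, non-decreasing, and bijective, with inverse given by $\theta^-$. So it is an increasing homeomorphism, and it commutes with translation by $1$. From \eqref{eq:cutarc} we get $\theta<T(\theta)\leq T^{-1}(\theta)+1$, which gives the stated inequalities.

Let $H=H_\theta$. For $b\in\partial H$, let $b^*$ be the opposite point of $\partial H$. By Lemma \ref{lemma:lune} \ref{lune:focus} and the defining property of the poles,
\begin{equation}\label{eq:boundary}
|bx|+|xb^*|=\pi\quad\text{for all } b\in\partial H \text{ and } x\in H.
\end{equation}
In particular, $\partial H$ is a great circle. Any two points of $H$ are joined by a geodesic in $H$, since the part of a geodesic between its first and last points on $\partial H$ can be replaced by an arc of $\partial H$.

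We also claim that
\begin{equation}\label{eq:extension}
|xy|=\max_{b\in\partial H}\big(|yb|-|xb|\big)\quad\text{for all } x,y\in H.
\end{equation}
If $y\in\partial H$, take $b=y^*$ and use \eqref{eq:boundary}. Otherwise $y$ has longitude $\varphi\in(\theta,T(\theta))$. Then the points of $C(y)$ have longitudes in $[T(\varphi),T^{-1}(\varphi)+1]\subset(T(\theta),\theta+1)$, so $C(y)$ is disjoint from $H$. A ray from $y$ through $x$ therefore meets $\partial H$ at or after $x$. This proves \eqref{eq:extension}.

Glue two copies $H_1,H_2$ of $H$ by identifying $b\in\partial H_1$ with $b^*\in\partial H_2$. The result $Y$ is a length space homeomorphic to $\Sph$ that contains both copies isometrically \cite[Lemma I.5.24]{BH99}. Write $x_i$ for the copy of $x\in H$ in $H_i$. By \eqref{eq:boundary} and \eqref{eq:extension},
$$d_Y(x_1,y_2)=\min_{b\in\partial H}\big(|xb|+|b^*y|\big)=\pi-|xy|.$$
Thus \eqref{eq:antipodal} holds for the map $A$ that exchanges $x_1$ and $x_2$.
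\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The projective plane of curvature $1/4$ is a Blaschke surface. So is $S_L$ for $L\geq2\pi$, since it is a CAT(1) space of diameter $\pi$; see \cite[Chapter II.3]{BH99}.

Conversely, let $X$ be a Blaschke surface as in the statement. By Proposition \ref{prop:type} we may assume that $X$ is a sphere. The antipodal sphere obtained from a lune $H_\theta$ in Theorem \ref{thm:structure} is a union of two isometric copies of $H_\theta$. So it has finite area and is infinitesimally Euclidean. By Theorem \ref{thm:antipodal} it is the unit sphere, and $H_\theta$ is isometric to a closed hemisphere. The isometry takes the poles to opposite boundary points and the meridians to semicircles.

In particular, the equator $E=\{r=\pi/2\}$ meets each $H_\theta$ in a geodesic of length $\pi$. Hence $E$ has finite length $L$, and we reparametrize the longitude by arclength on $E$. Then $T(\theta)=\theta+\pi$, and the inequality for $T\circ T$ becomes $L\geq2\pi$. Distances within each lune are given by \eqref{eq:spindle}. The coordinates thus define a homeomorphism $X\to S_L$ that preserves distances to the poles and is a local isometry away from them. In both spaces, the distance between two points is the smaller of the infimal length of curves avoiding the poles and the length of a shortest path through a pole. Therefore the homeomorphism is an isometry.
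\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:continuous}]
For each $\varepsilon>0$, every point has a neighborhood that is $(1+\varepsilon)$-bi-Lipschitz to a planar domain. So the surface has finite area and is infinitesimally Euclidean. Moreover, $\hm(B(x,t))/t^2\to\pi$ as $t\to0$ at every point $x$. At a pole of $S_L$ this limit equals $L/2$, so among the spindles only $L=2\pi$ can occur.
\end{proof}

\section{Examples}\label{section:examples}

\begin{example}
The assumption on the tangents cannot be dropped from Theorem \ref{thm:main} or Theorem \ref{thm:antipodal}. We use Busemann's construction of projective metrics \cite{Bus76}. Let $\mu$ be a measure of total mass $\pi$ on the space of great circles of $\Sph$, with a positive smooth density that is not real analytic. Let $d(x,y)$ be the measure of the set of circles that separate $x$ from $y$. This is a length metric, bi-Lipschitz to the round one. Its geodesics are the usual arcs of great circles, and $d(x,y)+d(y,-x)=\pi$. So $(\Sph,d)$ is both a Blaschke surface and an antipodal sphere, and it has finite area.

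Every point has a single antipode, so the space is not a spindle with $L>2\pi$. An isometry onto the unit sphere would preserve great circles and would therefore be projective. Since $d$ determines $\mu$, the density of $\mu$ would then be real analytic, contrary to our choice.
\end{example}

\begin{example}
For each $L>2\pi$ we construct smooth spheres, with injectivity radius at least $\pi$ and diameter tending to $\pi$, that converge to $S_L$ in the Gromov--Hausdorff sense. Their areas tend to $2L$. Thus the almost extremal form of the Blaschke condition does not force a surface to be nearly round, nor does it bound the area. For topological conclusions under curvature bounds, see Durumeric \cite{Dur84}.

Let $\psi\colon[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$, and equal to $0$ on $[1,\infty)$. Choose $\lambda>0$ so that the solution of $g''=\lambda\psi g$, $g(0)=0$, $g'(0)=1$, satisfies $g'(1)=L/(2\pi)$. For small $\varepsilon>0$ let $f$ solve
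$$f''=\big(\lambda\varepsilon^{-2}\psi(r/\varepsilon)-1\big)f,\qquad f(0)=0,\quad f'(0)=1.$$
For $r\geq\varepsilon$ we have $f(r)=N_\varepsilon\sin(r+\delta_\varepsilon)$, where $N_\varepsilon\to L/(2\pi)$ and $\delta_\varepsilon\to0$ as $\varepsilon\to0$. Take the metric $dr^2+f(r)^2d\theta^2$, with $\theta\in\R/2\pi\Z$ and $0\leq r\leq\pi/2-\delta_\varepsilon$, and double it across the boundary. This gives smooth spheres of curvature at most $1$ that converge to $S_L$. Their diameter is at most the length $\pi-2\delta_\varepsilon$ of a meridian.

The equator has length $2\pi N_\varepsilon>2\pi$, and no other parallel is a geodesic. Along any other closed geodesic, the normal component of the rotation field is a non-trivial Jacobi field that vanishes where $r$ is largest and where it is smallest. Since the curvature is at most $1$, such a geodesic has length at least $2\pi$. By Klingenberg's lemma, the injectivity radius is at least $\pi$.
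\end{example}

\section{Antipodal spheres}\label{section:antipodal}

In this section we prove Theorem \ref{thm:antipodal}. Let $Y$ be as in that theorem. By \eqref{eq:antipodal}, the antipode of a point is unique and $A$ is an isometric involution without fixed points. Hence $P=Y/A$ is a projective plane locally isometric to $Y$. Every geodesic starting at $x\in Y$ extends to $Ax$, so Proposition \ref{prop:param} applies to $P$. We take the parameter surface to be the projective plane of curvature $1$. The parametrization is a uniform limit of homeomorphisms, so it induces an isomorphism of fundamental groups. It therefore lifts to a surjection $u\colon\Sph\to Y$ from the unit sphere with
$$u(-z)=Au(z).$$
We also write $\rho$ for the lifted conformal factor. Properties \ref{par:length}--\ref{par:scalar} of Proposition \ref{prop:param} and Lemma \ref{lemma:regular} \ref{reg:fiber} hold for this lift.

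Let $\gamma\colon[0,\pi]\to Y$ be a geodesic from a point to its antipode, and extend it by $\gamma(t+\pi)=A\gamma(t)$. By \eqref{eq:antipodal}, it parametrizes a great circle $\Gamma$. This circle bounds two closed disks $H$ and $H'$, which $A$ exchanges by the Brouwer fixed point theorem. Any two points of $H$ are joined by a geodesic in $H$, because excursions into $H'$ can be replaced by arcs of $\Gamma$. Set
$$d_t=d(\gamma(t),\cdot)\quad\text{and}\quad f_t=d_t\circ u,\qquad\text{so that}\quad f_{t+\pi}=\pi-f_t.$$
Let $\mathcal D$ be the set of dyadic rational multiples of $\pi$. Let $G$ be the set of regular points at which all the functions $f_t$, $t\in\mathcal D$, are differentiable. Then $G$ has full measure in $\{\rho>0\}$. Also, $|\nabla f_t|\leq\rho$ a.e., and this inequality holds at every point of $G$.

We will use the following observation. Let $z\in G$ and let $\sigma$ be a non-constant geodesic starting at $u(z)$. Choose points $z_k\neq z$ whose images lie on $\sigma$ and tend to $u(z)$. By Lemma \ref{lemma:regular} \ref{reg:fiber}, $z_k\to z$. After passing to a subsequence, the $z_k$ approach $z$ in the direction of a unit vector $e$. By Proposition \ref{prop:param} \ref{par:diff}, for every $t\in\mathcal D$,
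\begin{equation}\label{eq:slope}
\text{if $d_t$ has slope $\pm1$ along $\sigma$, then } \nabla f_t(z)=\pm\rho(z)e.
\end{equation}

\begin{lemma}\label{lemma:dense}
For a.e.\ $z\in G$, the vectors $\nabla f_t(z)$, $t\in\mathcal D$, form a dense subset of the circle of radius $\rho(z)$.
\end{lemma}

\begin{proof}
Every point of $Y$ lies on a geodesic from $\gamma(t)$ to $\gamma(t+\pi)$. So \eqref{eq:slope} gives $|\nabla f_t|=\rho$ on $G$. If $x,y\in H$, then a geodesic from $y$ to $Ax\in H'$ meets $\Gamma$ at some point $\gamma(t)$, and $d_t(x)=d(x,y)+d_t(y)$. The same applies in $H'$. Consequently, for each $z\in\Sph$ and all $w$ sufficiently close to $z$,
$$d(u(z),u(w))=\sup_{t\in\mathcal D}|f_t(z)-f_t(w)|.$$

Work in a conformal chart, with $\rho$ rescaled accordingly. Fix a unit vector $v$ and set $g=\sup_{t\in\mathcal D}|\partial_vf_t|$, so that $g\leq\rho$ a.e. On a.e.\ line parallel to $v$, all the functions $f_t$, $t\in\mathcal D$, are absolutely continuous. For $z$ on such a line and small $\eta>0$ we obtain
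$$d(u(z),u(z+\eta v))\leq\int_0^\eta g(z+sv)\,ds.$$
Dividing by $\eta$ and letting $\eta\to0$ gives $\rho\leq g$ a.e. We apply this to a countable dense set of vectors $v$. Since the set $\{\nabla f_t(z):t\in\mathcal D\}$ is symmetric about the origin, the lemma follows.
\end{proof}

\begin{lemma}\label{lemma:jacobian}
Let $s,t\in\mathcal D$ with $\delta=t-s\in(0,\pi)$. Then
$$\int_{\Sph}|\det(\nabla f_s,\nabla f_t)|\leq4\delta(\pi-\delta).$$
\end{lemma}

\begin{proof}
By the triangle inequality, the map $F=(f_s,f_t)$ takes values in the rectangle
$$Q=\{(a,b):|a-b|\leq\delta,\ \delta\leq a+b\leq2\pi-\delta\},$$
which has area $2\delta(\pi-\delta)$. Let $G_H$ be the set of $z\in G$ with $u(z)\in H$ and $\det DF(z)\neq0$. We show that $F$ is injective on $G_H$.

Suppose that $z,z'\in G_H$ are distinct and $F(z)=F(z')$. The points $x=u(z)$ and $y=u(z')$ are distinct by Lemma \ref{lemma:regular} \ref{reg:fiber}. Take a geodesic in $H$ from $\gamma(s)$ through $x$ to $\gamma(s+\pi)$, and another from $\gamma(t)$ through $y$ to $\gamma(t+\pi)$. Their endpoints alternate on $\partial H$, so they have a common point $w$. Using $d_s(x)=d_s(y)$ and $d_t(x)=d_t(y)$, we get
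$$d(w,x)=|d_s(w)-d_s(y)|\leq d(w,y)=|d_t(w)-d_t(x)|\leq d(w,x).$$
Equality holds throughout, and $w\neq x$ because $x\neq y$. Thus both $d_s$ and $d_t$ have slope $\pm1$ along a geodesic from $x$ to $w$. By \eqref{eq:slope}, the gradients of $f_s$ and $f_t$ at $z$ are parallel. This contradicts $z\in G_H$.

The map $F$ is differentiable at each point of $G_H$, so the area formula gives $\int_{G_H}|\det DF|\leq2\delta(\pi-\delta)$. The same bound holds for $H'$. Since $DF=0$ a.e.\ outside $G$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:antipodal}]
Let $n$ be a power of $2$ with $n\geq2$, and set $t_j=j\pi/n$ for $0\leq j\leq n$. At a point $z$ as in Lemma \ref{lemma:dense}, identify the tangent plane with $\mathbb C$ and write $\nabla f_{t_j}(z)=\rho(z)\zeta_j$, where $|\zeta_j|=1$. Then
$$\sum_{j=0}^{n-1}|\det(\nabla f_{t_j},\nabla f_{t_{j+1}})|=\frac{\rho^2}{2}\sum_{j=0}^{n-1}|\zeta_{j+1}^2-\zeta_j^2|.$$
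Since $\zeta_n=-\zeta_0$, the last sum is the length of a closed polygon. It is therefore at least the perimeter of the convex hull of the points $\zeta_j^2$. By Lemma \ref{lemma:dense}, this perimeter tends to $2\pi$ as $n\to\infty$. Fatou's lemma and Lemma \ref{lemma:jacobian} now give
$$\pi\int_{\Sph}\rho^2\leq\lim_{n\to\infty}n\cdot\frac{4\pi}{n}\Big(\pi-\frac\pi n\Big)=4\pi^2,\qquad\text{that is,}\qquad\int_{\Sph}\rho^2\leq4\pi.$$

A family of great circles of $\Sph$ that has modulus zero also has measure zero with respect to the rotation invariant measure. So Proposition \ref{prop:param} \ref{par:length} applies to almost every great circle $\sigma$. The loop $u\circ\sigma$ passes through a pair of antipodes, and hence $\int_\sigma\rho\,ds\geq2\pi$. Averaging over $\sigma$ gives $\int_{\Sph}\rho\geq4\pi$. Therefore
$$\int_{\Sph}(\rho-1)^2=\int_{\Sph}\rho^2-2\int_{\Sph}\rho+4\pi\leq0,$$
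and $\rho=1$ almost everywhere.

It follows that $u$ preserves the lengths of all subarcs of almost every great circle. Since $u$ is continuous, it is $1$-Lipschitz. For $z,w\in\Sph$ we conclude that
$$\pi=d(u(z),u(w))+d(u(w),u(-z))\leq d_{\Sph}(z,w)+d_{\Sph}(w,-z)=\pi.$$
Thus $d(u(z),u(w))=d_{\Sph}(z,w)$, and the surjection $u$ is an isometry.
\end{proof}

\end{document}
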